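\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Defi}{Definition}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\diamond$\medskip}

\def\C{\mathbf C}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}

\title{Canonical embedded resolutions\\ of quasi-ordinary hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
We prove that the embedded resolution of a reduced quasi-ordinary hypersurface germ given by the algorithm of Bierstone and Milman depends only on the characteristic monomials, in every dimension. More precisely, the towers of blow-ups of two germs with the same Eggers-Wall tree are fibers of one smooth family of towers, and they have the same labeled dual complex. This answers a question of Lipman with a resolution which is independent of the quasi-ordinary projection and has smooth equimultiple centers. We show that this resolution is also a composition of locally toric morphisms. The resolution by weighted blow-ups is treated by the same method.
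\end{quote}

\section*{Introduction}

A reduced hypersurface germ $(S,0)\subset(\C^{d+1},0)$ is {\it quasi-ordinary} when, in some coordinates $(x_1,\dots,x_d,y)$, it is defined by a Weierstrass polynomial $f\in\C\{x\}[y]$ whose discriminant is a monomial times a unit. By the Jung-Abhyankar theorem the roots of $f$ are fractional power series, and the difference of two of them is a monomial times a unit. These {\it characteristic monomials}, and their distribution among the factors of $f$, are recorded in the {\it Eggers-Wall tree} of $f$. When $S$ is irreducible, Gau and Lipman showed that the normalized characteristic monomials are equivalent to the embedded topological type (see \cite{Gau} and \cite{L1}).

Lipman asked whether some canonical process of embedded resolution, when applied to a quasi-ordinary singularity, depends only on the characteristic monomials (see \cite{L2}, Problem 5.1). Ban and McEwan proved that the algorithm of Bierstone and Milman \cite{BM1} has this property for irreducible surfaces, by following it chart by chart (see \cite{BMc}, and \cite{BMc2} for families). In arbitrary dimension the question has been answered by two procedures designed for quasi-ordinary germs. Villamayor's procedure \cite{V} works equivariantly on an abelian covering, and may modify smooth points of $S$. Gonz\'alez P\'erez builds an embedded resolution by composing toric morphisms determined by the characteristic monomials (see \cite{GP}, Theorem 1). Both procedures start from the choice of a projection, and both pass through singular ambient spaces. A second construction of \cite{GP} uses a single toric morphism after re-embedding; for later work in that direction see \cite{T}, \cite{FGM} and \cite{MS}. As far as we know, the question has remained open for the canonical algorithm itself when $d\geq 3$.

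In this paper we settle it for all reduced quasi-ordinary hypersurfaces. We prove that the canonical resolution of an equisingular family of quasi-ordinary polynomials has centers smooth over the base, and that it induces the canonical resolution of every fiber (see Theorem \ref{family}). This is algorithmic equiresolution in the sense of \cite{ENV}. Two polynomials with the same Eggers-Wall tree belong to such a family. Their canonical resolutions therefore have the same length, the same dual complex and the same numerical data (see Theorem \ref{main}). For irreducible germs these data depend only on the embedded topological type.

We also prove that each part of the algorithm during which the maximal multiplicity is constant is a toric morphism in suitable local coordinates (see Theorem \ref{stage}). Thus, for hypersurfaces of $\C^{d+1}$, the canonical resolution shares with that of \cite{GP} the properties of being composed of toric morphisms and of being determined by the characteristic monomials. In addition it is a sequence of blow-ups with smooth equimultiple centers, it does not depend on the projection, and it glues along any hypersurface with quasi-ordinary singularities. The proof uses three formal properties of the algorithm and none of its invariants. It adapts to the weighted algorithm of \cite{ATW} and \cite{Mc} (see Theorem \ref{weighted}).

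The first difficulty is that quasi-ordinary singularities are not preserved by blowing up when $d\geq3$. For instance, $y^5=x_1x_2x_3$ becomes $x_1^2y^5=x_2x_3$. In section \ref{logqo} we introduce a larger class of divisors, defined without a projection, which is stable under monomial maps and under the necessary changes of coordinates. In section \ref{model} we prove that in this class the coefficient ideal is monomial up to integral closure, in coordinates compatible with the exceptional divisor. The data seen by the algorithm then have a torus of symmetries, even when the singularity has none, and this forces the centers to be orbit closures.

The plan of finding a stable configuration of divisors is that of Ban and McEwan. Lemma \ref{good} is a variant of the good coordinates of \cite{GP}, and Proposition \ref{exchange} plays the role of Lipman's inversion lemma. For combinatorial centers in the presence of a torus action compare \cite{BM2}. We do not treat the singular toric bases allowed in \cite{GP}, nor the converse problem of recovering the characteristic monomials from the dual complex.

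\section{Canonical resolution and characteristic monomials}

We recall the properties of the algorithm that we use, and we prove two facts on the roots of quasi-ordinary polynomials.

\subsection{A reminder on order reduction}

Complex manifolds are considered as germs along a compact set $K$. After a blow-up, $K$ is replaced by its preimage. Let $E$ be an ordered simple normal crossing divisor on a manifold $W$, and let $I$ be a coherent ideal of order at most $m$ at every point. Denote by $D^jI$ the ideal generated by the derivatives of order $\leq j$ of the sections of $I$, and put
\[
{\cal C}(I,m)=\sum_{j=0}^{m-1}(D^jI)^{m!/(m-j)}.
\]
We write $I\sim_m I'$ if ${\cal C}(I,m)$ and ${\cal C}(I',m)$ have the same integral closure. If this holds at a point, it holds on a neighborhood.

\begin{Defi}
An order reduction procedure assigns to each $(W,E,I,m)$ a finite sequence of blow-ups, with the following properties.
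\begin{enumerate}
\item[{\rm (R1)}] Each center is smooth, has normal crossings with $E$, and lies in the locus where $I$ has order $m$. After each blow-up, $E$ is replaced by its strict transform followed by the new exceptional divisor, and $I$ by its pull-back divided by the $m$-th power of the exceptional ideal. At the end $I$ has order $<m$ everywhere.
\item[{\rm (R2)}] The sequence commutes with pull-back by submersions $(W',K')\to(W,K)$, up to omitting blow-ups with empty center.
\item[{\rm (R3)}] If $I\sim_mI'$, then $(W,E,I,m)$ and $(W,E,I',m)$ have the same sequence.
\end{enumerate}
\end{Defi}

Step I of the algorithm of Bierstone and Milman, which is valid for analytic spaces, is such a procedure (see \cite{BM3}, Theorem 1.3 and section 5). For (R3), note that this step uses only $E$ and the equivalence class of the marked ideal $(I,m)$ {\it with empty divisor}. That marked ideal is equivalent to $({\cal C}(I,m),m!)$ by \cite{BM3}, Corollary 3.11. Ideals with the same mark and the same integral closure are equivalent, because their transforms have the same order at every point (see also \cite{EV}).

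We fix any order reduction procedure. Let $S$ be an effective divisor of maximal multiplicity $m$. The {\it canonical resolution} of $(W,E,S)$ is obtained by applying the procedure to the ideal of $S$ and its transforms, with the marks $m,m-1,\dots,1$ in turn. We call each of these sequences a {\it stage}. At the end the total transform of $E\cup S$ has simple normal crossings.

If $E=\emptyset$ and $S$ is reduced, the successive transforms of $S$ are its strict transforms and we obtain an embedded resolution. In the last stage each component of the strict transform eventually becomes a center; its blow-up is an isomorphism which adds this component to $E$. For the procedure of \cite{BM3} this is the Bierstone-Milman resolution of $S$, since Step II of that algorithm, applied to the ideal of $S$ with mark $1$, performs exactly these stages. The algorithms of W{\l}odarczyk and Koll\'ar for marked ideals coincide with it by \cite{BM3}, Corollary 1.4.

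\subsection{Good coordinates and equisingular families}

Let $v=(v_1,\dots,v_d)$, and let $z$ denote further variables. A series in $\C\{v^{1/N},z\}$ has {\it dominant exponent} $\lambda$ if it is $v^\lambda$ times a unit. The series $0$ has dominant exponent $\infty$. Exponents are ordered coordinatewise, and $\lambda<\mu$ means $\lambda\leq\mu$ and $\lambda\neq\mu$.

A {\it quasi-ordinary set} is a finite set $R$ of non-units of $\C\{v^{1/N},z\}$, stable under the Galois group $\mu_N^d$, such that every difference $\zeta-\zeta'$ of its elements has a dominant exponent $o(\zeta,\zeta')$. The last condition says that the graphs $y=\zeta$ are pairwise disjoint outside $v_1\cdots v_d=0$. A difference of two series with incomparable dominant exponents has no dominant exponent. Hence $o(\zeta,\zeta')$ and $o(\zeta,\zeta'')$ are always comparable, and
\begin{equation}\label{ultra}
o(\zeta',\zeta'')\geq\min\{o(\zeta,\zeta'),o(\zeta,\zeta'')\},
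\end{equation}
with equality when the two exponents on the right are different.

\begin{Lem}\label{good}
Let $R$ be a quasi-ordinary set and $\zeta_0\in R$. There is a non-unit $\phi\in\C\{v,z\}$ such that $\zeta-\phi$ has a dominant exponent for every $\zeta\in R$, and the dominant exponent of $\zeta_0-\phi$ is either $\infty$ or not in $\Z^d$.
\end{Lem}
\begin{proof}
For $\zeta\in R$ let $\zeta^\flat$ be the average of its conjugates, that is, the sum of its terms with integral exponents. Let $\lambda(\zeta)$ be the least of the exponents $o(\zeta,g\zeta)$, for $g\in\mu_N^d$. If $\lambda(\zeta)=\infty$ then $\zeta=\zeta^\flat$. Otherwise $\zeta-\zeta^\flat=v^{\lambda(\zeta)}h$ for some series $h$. Since some $g\zeta-\zeta$ has dominant exponent $\lambda(\zeta)$, the series $h$ is a unit and $\lambda(\zeta)\notin\Z^d$.

We argue by descending induction on $\lambda=\lambda(\zeta_0)$. If $\lambda=\infty$ we take $\phi=\zeta_0$. Otherwise, every $o(\zeta,\zeta_0)$ is comparable with $\lambda$. So $\phi=\zeta_0^\flat$ works unless $\zeta-\zeta_0^\flat\in v^\lambda\mathfrak m$ for some $\zeta\in R$, where $\mathfrak m$ is the maximal ideal.

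In that case $\zeta-\zeta^\flat\in v^\lambda\mathfrak m$, so $\lambda(\zeta)>\lambda$. Let $\phi$ be given by the induction hypothesis for $\zeta$. Then $\zeta-\phi$ is zero, or its dominant monomial appears in $\zeta-\zeta^\flat$. In both cases $\zeta-\phi\in v^\lambda\mathfrak m$. As $o(\zeta_0,\zeta)=\lambda$, the series $\zeta_0-\phi$ has dominant exponent $\lambda$.
\end{proof}

Let $f=f_1\cdots f_r\in\C\{x\}[y]$ be a quasi-ordinary Weierstrass polynomial, with $f_i$ irreducible. The {\it characteristic exponents} of $f_i$ are the $o(\zeta,\zeta')$ for distinct roots $\zeta,\zeta'$ of $f_i$. The {\it order of coincidence} $\lambda_{ij}$ is the largest $o(\zeta,\zeta')$ with $f_i(\zeta)=f_j(\zeta')=0$. Two polynomials have the same {\it Eggers-Wall tree} if their factors can be numbered so that these data agree (see \cite{GP}, section 2.1).

\begin{Defi}
An equisingular family over a manifold $T$ is a monic polynomial $F(x,y,t)$ in $y$, with coefficients holomorphic near $\{0\}\times T\subset\C^d\times T$, such that $F(0,y,t)$ is a power of $y$ and the discriminant of $F$ is a monomial in $x$ times a function without zeros on $\{0\}\times T$.
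\end{Defi}

By the Jung-Abhyankar theorem, the roots of $F$ at any point $(0,t_0)$ form a quasi-ordinary set, with $v=x$ and $z=t-t_0$.

\begin{Pro}\label{connect}
Two quasi-ordinary Weierstrass polynomials $f,f'$ with the same Eggers-Wall tree are the fibers at $0$ and $1$ of an equisingular family over the complement of a finite subset of $\C$.
\end{Pro}
\begin{proof}
We first choose roots $\zeta_i$ of $f_i$ with $o(\zeta_i,\zeta_j)=\lambda_{ij}$ for all $i,j$. Suppose that $\zeta_1,\dots,\zeta_{k-1}$ have been chosen. By conjugation, all the $\lambda_{ik}$ are attained at one root of $f_k$. Hence they are comparable, and $\lambda_{ij}\geq\min\{\lambda_{ik},\lambda_{jk}\}$. Take $j<k$ with $\lambda_{jk}$ largest, and $\zeta_k$ with $o(\zeta_j,\zeta_k)=\lambda_{jk}$. For $i<k$ we get $o(\zeta_i,\zeta_k)\geq\lambda_{ik}$ from (\ref{ultra}), and equality holds by the definition of $\lambda_{ik}$.

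Let $g\in\mu_N^d$. Every characteristic monomial of $f_i$ appears in $\zeta_i$. So $o(g\zeta_i,\zeta_i)$ is the least characteristic exponent of $f_i$ whose monomial is not fixed by $g$, or $\infty$ if there is none. By (\ref{ultra}) and the maximality of $\lambda_{ij}$,
\[
o(g\zeta_i,\zeta_j)=\min\{o(g\zeta_i,\zeta_i),\lambda_{ij}\}.
\]
Choose roots $\zeta_i'$ of $f'$ in the same way. Then $g\zeta_i\mapsto g\zeta'_i$ is a well defined equivariant bijection $\zeta\mapsto\zeta'$ between the sets of roots, and it preserves $o$. The polynomial
\[
F=\prod_\zeta\bigl(y-(1-t)\zeta-t\zeta'\bigr)
\]
has coefficients in $\C\{x\}[t]$. A difference of two of its roots has the form $x^\lambda((1-t)\varepsilon+t\varepsilon')$, with $\varepsilon,\varepsilon'$ units. The last factor vanishes at $x=0$ for at most one value of $t$, which is neither $0$ nor $1$.
\end{proof}

\section{Logarithmically quasi-ordinary divisors}\label{logqo}

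We define a class of divisors which contains all the total transforms appearing in the resolution.

\subsection{Binomial branches}

Let $W\to T$ be a submersion and $p\in W$. A {\it frame} at $p$ is a non-empty sequence $u=(u_1,\dots,u_n)$ which can be completed to coordinates $(u,z)$ centered at $p$, where $z$ includes coordinates of $T$. Its {\it boundary} is $B=\{u_1\cdots u_n=0\}$. We denote by $\kappa_N$ the covering $(U,z)\mapsto(U_1^N,\dots,U_n^N,z)$.

A {\it binomial branch} is the image $C$ under some $\kappa_N$ of a germ
\begin{equation}\label{branch}
U^a=\varepsilon\,U^b ,
\end{equation}
where $\varepsilon\in\C\{U,z\}$ is a unit, $a,b\in\Z^n_{\geq0}$ are non-zero with disjoint supports, and $\alpha=a-b$ is primitive. If we absorb a root of $\varepsilon$ in one variable, (\ref{branch}) becomes the product of a toric hypersurface with the space of $z$. In particular $C$ is irreducible. An equation (\ref{branch}) with $a-b$ not primitive factors into primitive ones, so $N$ may be replaced by any multiple.

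Let $f_C$ be a reduced equation of $C$. Up to a unit, $f_C\circ\kappa_N$ is the product of the equations $U^a-\varepsilon_jU^b$ of the distinct conjugates of (\ref{branch}). The group $\mu_N^n$ permutes them transitively, and acts on the constants $\varepsilon_j(0)$ through a surjective character, because $\alpha$ is primitive. Hence each $N$-th root of $c=\varepsilon(0)^N$ occurs the same number $e$ of times. After multiplying $f_C$ by a constant we get
\begin{equation}\label{lead}
f_C=(u^a-cu^b)^e+h,\qquad h\circ\kappa_N\in(U,z)\cdot(U^a,U^b)^{Ne}.
\end{equation}
Consequently, if we give positive weights $w$ to $u$ and any positive weights to $z$, every monomial of $h$ has weight greater than $e\min\{\langle a,w\rangle,\langle b,w\rangle\}$. In particular the order of $f_C$ is $e\min\{|a|,|b|\}$, both on $W$ and on the fiber through $p$. We call $u^a-cu^b$, up to a constant factor, the {\it leading binomial} of $C$, and $\pm\alpha$ its {\it exponent}.

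\begin{Defi}
A reduced divisor germ $\Delta$ is adapted to the frame $u$ if it contains $B$, its other components are binomial branches, and $\Delta\setminus B$ is smooth. A divisor is logarithmically quasi-ordinary over $T$ at $p$ if its germ is contained in a divisor adapted to some frame at $p$.
\end{Defi}

\begin{Rem}\label{start}
Let $R$ and $\phi$ be as in Lemma \ref{good}. The zero set of
\[
v_1\cdots v_d\,(y-\phi)\prod_{\zeta\in R}(y-\zeta)
\]
is adapted to the frame $(v,y')$, where $y'=y-\phi$. Indeed, a graph $y'=v^\lambda\cdot\mbox{unit}$ gives a binomial branch with leading binomial $y'^k-cv^{k\lambda}$, where $k$ is the least positive integer with $k\lambda\in\Z^d$.
\end{Rem}

\begin{Lem}\label{meet}
Let $C,C'$ be binomial branches with different leading binomials and with exponents $\alpha,\alpha'$. Then $C\cap C'\not\subset B$ if and only if $\alpha'\neq\pm\alpha$ and some $w\in\R^n_{>0}$ is orthogonal to both $\alpha$ and $\alpha'$.
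\end{Lem}
\begin{proof}
If $C\cap C'\not\subset B$, take an arc through $p$ in $C\cap C'$ which is not contained in $B$. Along this arc $u^\alpha$ tends to $c$ and $u^{\alpha'}$ tends to $c'$. So the vector of orders of the $u_i$ is orthogonal to $\alpha$ and $\alpha'$, and $\alpha'=\pm\alpha$ would force the leading binomials to coincide.

For the converse we may take $w$ integral, and the same $N$ for both branches. Substitute $U_i=\tau^{w_i}\xi_i$ and $z=0$ in the two equations (\ref{branch}). At $\tau=0$ they become $\xi^\alpha=\varepsilon(0)$ and $\xi^{\alpha'}=\varepsilon'(0)$. The map $\xi\mapsto(\xi^\alpha,\xi^{\alpha'})$ is a surjective submersion $(\C^*)^n\to(\C^*)^2$. The implicit function theorem gives a solution $\xi(\tau)\in(\C^*)^n$, and so an arc in $C\cap C'$ not contained in $B$.
\end{proof}

\begin{Cor}\label{supports}
Let $\alpha$ and $\alpha'=a'-b'$ be exponents of binomial branches of an adapted divisor.
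\begin{enumerate}
\item If some $w\in\R^n_{>0}$ is orthogonal to $\alpha$ and $\alpha'$, then $\alpha'=\pm\alpha$.
\item The support of $\alpha$ meets both $\supp a'$ and $\supp b'$.
\end{enumerate}
\end{Cor}
\begin{proof}
Distinct branches do not meet outside $B$, so the first assertion follows from Lemma \ref{meet}. Suppose that $\supp\alpha$ misses $\supp a'$. Then $\alpha'\ne\pm\alpha$. Take a positive $w$ orthogonal to $\alpha$, and rescale its coordinates in $\supp a'$ to make it orthogonal to $\alpha'$. This contradicts the first assertion. The case of $b'$ is symmetric.
\end{proof}

\subsection{Stability under monomial maps}

\begin{Pro}\label{monomial}
Let $\Delta$ be adapted to $u$ at $p$. Let $w_1,\dots,w_n\in\Z^n_{\geq0}$ be linearly independent, and let $\psi:(u',z)\mapsto(u,z)$ be the map given by $u^\beta=\prod_j{u'_j}^{\langle\beta,w_j\rangle}$. Then $\psi^{-1}(\Delta)$ is logarithmically quasi-ordinary over $T$ at every $p'\in\psi^{-1}(p)$.
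\end{Pro}
\begin{proof}
Let $v=(u'_1,\dots,u'_k)$ be the $u'_j$ which vanish at $p'$. Since $\psi(p')=p$, every combination of $w_1,\dots,w_k$ with positive coefficients lies in $\R^n_{>0}$. Near $p'$ the set $B'=\psi^{-1}(B)$ is the boundary of $v$. The map $\psi$ is a local isomorphism outside $B'$, so $\psi^{-1}(\Delta)\setminus B'$ is smooth.

By choosing $N$-th roots of $u'_{k+1},\dots,u'_n$ near $p'$, we lift $\psi$ to the coverings $\kappa_N$ of the frames $v$ and $u$. We pull back the equations (\ref{branch}) of the branches of $\Delta$ and all their conjugates, and we remove monomial factors. Consider the numbers $\langle\alpha,w_j\rangle$ for $j\leq k$. If they include both signs, we obtain an equation of type (\ref{branch}), possibly not primitive. If they are not all zero and do not include both signs, we obtain a unit. Therefore $\psi^{-1}(\Delta)$ is adapted to $v$, unless some exponent $\alpha$ is orthogonal to $w_1,\dots,w_k$.

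Suppose that there is such an $\alpha$. If the equation of a branch does not become a unit, its exponent is orthogonal to a positive combination of $w_1,\dots,w_k$. By Corollary \ref{supports} this exponent is $\pm\alpha$. So all the remaining equations have the form $U^\alpha=\varepsilon_j$.

Choose $l>k$ with $\langle\alpha,w_l\rangle\neq0$, and put $y=u'_l-u'_l(p')$. The $y$-axis through $p'$ is mapped to $p$. Hence $\varepsilon_j$ is constant on it, while $\partial U^\alpha/\partial y\neq0$. Each equation which holds at $p'$ thus defines a graph $y=\zeta_j(v^{1/N},z')$, where $z'$ denotes the other coordinates. The set of these graphs is stable under conjugation, and distinct graphs are disjoint outside $B'$. So the $\zeta_j$ form a quasi-ordinary set, and we conclude by Remark \ref{start}.
\end{proof}

\subsection{Change of frame}

Write $u=(u_1,v)$, and consider a branch with leading binomial $u_1-cv^b$. Solving (\ref{branch}) for $U_1$ shows that it is given by the conjugates of a graph
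\begin{equation}\label{graph}
u_1=v^b\,\eta(v^{1/N},z),\qquad\eta(0)=c.
\end{equation}
When $\eta$ is holomorphic, this branch can take the place of $\{u_1=0\}$ in the boundary.

\begin{Pro}\label{exchange}
Let $\Delta$ be adapted to $(u_1,v)$. Suppose that $\Delta$ has a component $H=\{u_1=v^b\eta\}$, with $b\neq0$ and $\eta$ a unit of $\C\{v,z\}$. Then $\Delta$ is adapted to $(u_1',v)$, where $u_1'=u_1/\eta-v^b$.
\end{Pro}
\begin{proof}
Let $B'$ be the new boundary. The hyperplane $\{u_1=0\}$ becomes the binomial branch $u_1'+v^b=0$. Let $C\neq H$ be a binomial branch of $\Delta$ for the old frame. By Corollary \ref{supports}, $U_1$ appears on one side of its equation (\ref{branch}). Hence $C\cap\{u_1=0\}\subset B'$. It follows that $\Delta\setminus B'$ is smooth. It remains to prove that $C$ is a binomial branch for the new frame, which we denote by $u'$.

The normalization of (\ref{branch}) gives a finite map $\rho:X\times Z\to W$ with image $C$, which preserves $z$. Here $Z$ is the space of $z$, and $X$ is the germ at its fixed point of a normal affine toric variety of dimension $n-1$. Let $\sigma^\vee\cap M$ be its semigroup. Since $C\cap H\subset B$, the function $u_1'\circ\rho$ has no zero over the torus of $X$. By the Nullstellensatz it divides a monomial of $X$. Newton polyhedra add under products, so its Newton polyhedron has only one vertex. The same is true of the other functions of the frame. Thus
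\[
u_i'\circ\rho=\chi^{m_i}\eta_i\quad\mbox{for } i=1,\dots,n,
\]
with $0\neq m_i\in\sigma^\vee\cap M$ and $\eta_i$ units.

Each edge of $\sigma^\vee$ contains some $m_i$, because $\rho$ contracts no invariant curve of $X\times\{0\}$. So the $m_i$ generate the cone $\sigma^\vee$. They satisfy a primitive relation $\sum\alpha'_im_i=0$, unique up to sign. As $\sigma^\vee$ is strictly convex, $\alpha'=a'-b'$ has entries of both signs.

Choose $N'$ such that the semigroup generated by the $m_i/N'$ contains $\sigma^\vee\cap M$. Its toric variety is $X'=\{U^{a'}=U^{b'}\}$, which is finite and surjective over $X$. The pull-back of $\eta_i$ to $X'\times Z$ extends to a unit $\tilde\eta_i\in\C\{U,z\}$. In the coordinates $(u',z)$, the map $X'\times Z\to C$ is the restriction of $\kappa_{N'}\circ\Phi$, where $\Phi$ is the automorphism which multiplies each $U_i$ by $\tilde\eta_i^{1/N'}$. The germ $\Phi(X'\times Z)$ has an equation of type (\ref{branch}).
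\end{proof}

\section{A monomial model for the coefficient ideal}\label{model}

Let $\Delta$ be adapted to $u$, and let $f$ be a germ of order $m\geq1$ whose zero set lies in $\Delta$. Up to a unit, $f=u^\delta\prod_Cf_C^{k_C}$, where $C$ runs through the binomial branches of $f$. With the notation of (\ref{lead}), we attach to $f$ the monomial ideal
\[
I_f=u^\delta\prod_C(u^{a_C},u^{b_C})^{e_Ck_C},
\]
which also has order $m$. We say that $f$ is {\it special} for $u$ if it has at least one binomial branch, all its binomial branches have the same leading binomial, this binomial is of the form $u_i-cu^b$, and none of its variables divides $f$.

\begin{Pro}\label{equiv}
If $f$ is not special, then $(f)\sim_mI_f$. The same holds for their restrictions to the fiber of $W\to T$ through $p$.
\end{Pro}
\begin{proof}
Let $\gamma(\tau)$ be an arc through $p$, written in the coordinates $(u,z)$, and let $r>0$. For a germ $h$, let $\nu(h)$ and $\ini(h)$ be the weighted order and the initial form of $h(\gamma(\tau)+X)$, where $\tau$ has weight $1$ and each $X_j$ has weight $r$. Then $\nu$ is a valuation, and Taylor's formula gives
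\[
\nu(h)=\min_\beta\bigl\{\ord_\tau(\partial^\beta h\circ\gamma)+r|\beta|\bigr\}\leq r\ord_ph.
\]
So ${\cal C}(I,m)$ has order at least $m!\,r$ along $\gamma$ if and only if $\nu(I)\geq mr$. Two ideals have the same integral closure if they have the same order along every arc (see \cite{LT}). It is thus enough to prove that $\nu(f)\geq mr$ if and only if $\nu(I_f)\geq mr$.

Put $w_i=\nu(u_i)=\min\{\ord_\tau(u_i\circ\gamma),r\}$. The form $\ini(u_i)$ involves only $\tau$ and $X_i$, and it involves $X_i$ exactly when $w_i=r$. By (\ref{lead}), each binomial branch satisfies
\begin{equation}\label{ineq}
\nu(f_C)\geq e\min\{\langle a,w\rangle,\langle b,w\rangle\},
\end{equation}
and the inequality is strict if and only if $\ini(u)^a=c\ini(u)^b$. In that case we call $C$ {\it degenerate}. Since $a$ and $b$ have disjoint supports, a degenerate branch satisfies
\begin{equation}\label{deg}
w_i<r\ \mbox{ for } i\in\supp\alpha,\qquad\langle\alpha,w\rangle=0,\qquad\ini(u)^\alpha=c.
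\end{equation}

By (\ref{ineq}) we have $\nu(f)\geq\nu(I_f)$. Suppose that $\nu(f)\geq mr>\nu(I_f)$. We show that $f$ is special. Some branch $C$ of $f$ is degenerate. Moreover, the bound $\nu(h)\leq r\ord_ph$ implies that
\begin{equation}\label{factor}
\nu(h)=r\ord_ph\quad\mbox{for every factor $h$ of $f$.}
\end{equation}
By (\ref{deg}) and (\ref{factor}), no $u_i$ with $i\in\supp\alpha$ divides $f$.

Let $C'$ be another binomial branch of $f$, with $|a'|\leq|b'|$. If $C'$ is not degenerate, then (\ref{factor}) gives $\langle a',w\rangle\geq r|a'|$. Hence $w_i=r$ for all $i\in\supp a'$. This contradicts (\ref{deg}), because $\supp a'$ meets $\supp\alpha$ by Corollary \ref{supports}. So every binomial branch of $f$ is degenerate. By (\ref{deg}) and Corollary \ref{supports}, they all have the same exponent, and then the same leading binomial.

It remains to exclude the case $2\leq|a|\leq|b|$. Fix $i\in\supp a$ and write $\ini(u_i)=c_i\tau^{w_i}$. Lower the weight of $X_i$ to $w_i$, keeping the other weights. The weights of the $u_j$ do not change, and neither do their initial forms, except that the one of $u_i$ becomes $c_i\tau^{w_i}+X_i$. By (\ref{lead}) and (\ref{deg}), the new initial form of $f_C(\gamma+X)$ is a non-zero constant times
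\[
\tau^{e\langle a,w\rangle}\Bigl(\bigl(1+X_i/(c_i\tau^{w_i})\bigr)^{a_i}-1\Bigr)^e.
\]
So the monomial $\tau^{e(\langle a,w\rangle-w_i)}X_i^e$ appears in $f_C(\gamma+X)$. Returning to the original weights, we find
\[
\nu(f_C)\leq e\bigl(\langle a,w\rangle-w_i+r\bigr)<e|a|r,
\]
since $|a|\geq2$ and $w_j<r$ on $\supp a$. This contradicts (\ref{factor}).

We have used only (\ref{lead}) and the properties of the exponents stated in Corollary \ref{supports}. These persist on the fiber through $p$, which gives the second assertion.
\end{proof}

Next we remove the special case, while keeping control of a normal crossing divisor.

\begin{Pro}\label{normal}
Let $E$ be a simple normal crossing divisor and $f$ a germ of order $m\geq0$ at $p$. Suppose that $E\cup\{f=0\}$ lies in a divisor $\Delta$ which is logarithmically quasi-ordinary over $T$ at $p$. Then $\Delta$ lies in a divisor adapted to a frame $u=(u_1,v)$ for which $f$ is not special and one of the following holds:
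\begin{enumerate}
\item[{\rm (A)}] $E\subset B$.
\item[{\rm (B)}] $E\subset\{(u_1+v^b)u_2\cdots u_n=0\}$ for some $b\neq0$, and $I_f$ contains a monomial of degree $m$ divisible by $u_1$.
\end{enumerate}
\end{Pro}
\begin{proof}
We may suppose that $\Delta$ is adapted to a frame $u$. Let $H$ be a component of $E$ not contained in $B$. As $H$ is smooth, (\ref{lead}) shows that the linear part of $f_H$ is that of its leading binomial. The components of $E$ have independent linear parts. So some variable of this linear part, say $u_1$, does not define a component of $E$. Then $H$ is a graph (\ref{graph}) with $\eta$ holomorphic. By Proposition \ref{exchange} we can put $H$ in the boundary without removing any component of $E$ from it. After finitely many steps $E\subset B$. If $f$ is not special, we are in case (A).

Otherwise let $u_1-cv^b$ be the leading binomial of the binomial branches of $f$. The graphs (\ref{graph}) of all the branches of $\Delta$ with this leading binomial form a quasi-ordinary set $R$, since $\Delta\setminus B$ is smooth. Take $\zeta_0\in R$ belonging to a branch of $f$, and let $\phi$ be given by Lemma \ref{good}. If the dominant exponent of $\zeta_0-\phi$ is finite, it is a non-integral exponent of $\zeta_0$, so it is $>b$. Hence $\phi=v^b\eta$ with $\eta\in\C\{v,z\}$ and $\eta(0)=c$.

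Put $H=\{u_1=\phi\}$. By Lemma \ref{good}, each graph from $R$ is equal to $H$ or disjoint from it outside $B$. The other binomial branches of $\Delta$ are also disjoint from $H$ outside $B$. Indeed, they are disjoint there from the branch of $\zeta_0$, and the criterion of Lemma \ref{meet} involves only the exponents. So $\Delta\cup H$ is adapted to $u$. By Proposition \ref{exchange} it is adapted to $(u_1',v)$, where $u_1'=u_1/\eta-v^b$. The old hyperplane $\{u_1=0\}$ has equation $u_1'+v^b=0$.

In the new frame, each component of $\{f=0\}$ is a coordinate hyperplane of $v$, or $H$, or is given by a graph $u_1'=v^\lambda\cdot\mbox{unit}$ with $\lambda\geq b$. The leading binomials are of the form $u_1'^k-c'v^{k\lambda}$, with $k\leq|k\lambda|$. So $I_f$ contains a monomial of degree $m$ divisible by $u_1'$. If $\zeta_0=\phi$, then $u_1'$ divides $f$ and appears in all these binomials. If $\zeta_0\neq\phi$, then $k\geq2$ for the branch of $\zeta_0$. In both cases $f$ is not special, and we are in case (B).
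\end{proof}

\section{The canonical embedded resolution}

We show that the stages of the resolution are toric and compatible with parameters, and then we apply this to quasi-ordinary polynomials.

\subsection{The stages are locally toric}

\begin{The}\label{stage}
Let $W\to T$ be a submersion and $K$ a compact subset of a fiber $W_0$. Let $E$ be an ordered simple normal crossing divisor and $S$ an effective divisor. Suppose that $E\cup S$ lies in a divisor $\Delta$ which is logarithmically quasi-ordinary over $T$ at every point of $K$. The canonical resolution of $(W,E,S)$ along $K$ has the following properties.
\begin{enumerate}
\item Over a neighborhood of any point of the compact set, and in suitable coordinates $(u,z)$, each stage is the product of a sequence of blow-ups of orbit closures over the space of $u$ with the identity of the space of $z$.
\item The centers are smooth over $T$, and have normal crossings relative to $T$ with the successive transforms of $E$, which are relative simple normal crossing divisors.
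\item Its restriction to $W_0$ is the canonical resolution of $(W_0,E|_{W_0},S|_{W_0})$ along $K$.
\item The total transform of $\Delta$ is logarithmically quasi-ordinary over $T$ at every point above $K$.
\end{enumerate}
\end{The}
\begin{proof}
It is enough to treat the first stage. Indeed, the new divisors $E$ and $S$ lie in the total transform of $\Delta$, so assertion 4 reproduces the hypothesis. By (\ref{lead}), $S$ and $S|_{W_0}$ have the same multiplicity at every point of $K$. Let $m$ be its maximum.

Let $p\in K$ be a point of multiplicity $m$, and let $f$ be a local equation of $S$. Choose coordinates $(u,z)$ as in Proposition \ref{normal}. By Proposition \ref{equiv} and (R3) we may replace $(f)$ by $I_f$ near $p$. Neither $I_f$ nor $E$ involves $z$. By (R2), the stage is the pull-back of the sequence attached to $(E,I_f,m)$ on a polydisc $P$ of the space of $u$.

Let $G$ be the compact torus $(S^1)^n$ in case (A). In case (B), let $G$ be the subgroup which acts on $u_1$ and on $v^b$ by the same character. The group $G$ preserves $P$, $I_f$ and each component of $E$. By (R2) its action lifts to the whole sequence and preserves the centers.

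Assume by induction that the blow-ups already performed are toric. We claim that the next center is invariant under $(S^1)^n$. Only case (B) needs an argument. There $I_f$ contains a product of $m$ coordinates, one of which is $u_1$. A center lies in the locus where this product has order $m$, that is, in each of the $m$ hypersurfaces. The transform of the product is then the product of the equations of their strict transforms, which are again smooth. It follows that all the centers lie in the strict transforms of $\{u_1=0\}$. The circle which rotates $u_1$ acts trivially there, and together with $G$ it generates $(S^1)^n$. This proves the claim.

The part above $P$ of an orbit of $(\C^*)^n$ is connected, since it is defined by linear inequalities in the logarithms of the absolute values. An orbit of $(S^1)^n$ is totally real of maximal dimension in it. So a closed analytic subset invariant under $(S^1)^n$ is a union of such parts. The center is smooth, hence it is a disjoint union of orbit closures. This proves assertion 1 at $p$. Assertion 4 above $p$ follows from Proposition \ref{monomial}, applied to the toric charts. Near a point of multiplicity less than $m$ the stage is the identity.

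For assertions 2 and 3 we must also compare the order in which distant centers are blown up. Cover $K$ by finitely many product neighborhoods $V_j=V_{j,0}\times T'$, in coordinates given by Proposition \ref{normal}. On $V_j$ the divisor $E$ is pulled back from $V_{j,0}$. Let $I_j$ be the monomial ideal $I_f$ if $V_j$ is centered at a point of multiplicity $m$, and the unit ideal otherwise. By Proposition \ref{equiv}, if the $V_j$ are small enough, the ideal of $S$ is $\sim_mI_j$ both on $V_j$ and after restriction to $V_{j,0}$.

Let $V$ and $V_0$ be the disjoint unions of the $V_j$ and of the $V_{j,0}$, considered along compact subsets of $K$ which cover $K$. By (R3), and by (R2) applied to $V\to V_0$, the stage on $V$ is the product with $T'$ of the stage on $V_0$. By (R2) applied to $V\to W$ and $V_0\to W_0$, these two stages are the pull-backs of those of $W$ and $W_0$, and no blow-up is omitted. This proves assertions 2 and 3.
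\end{proof}

\subsection{Dependence on the characteristic monomials}

Let $\pi:W_s\to\cdots\to W_0=(\C^{d+1},0)$ be the canonical resolution of a reduced germ $S=\{f=0\}$. Let $E^k\subset W_s$ be the strict transform of the divisor created by the $k$-th blow-up. With our convention on the last stage, the $E^k$ also include the strict transform of $S$.

For a non-empty set $J\subset\{1,\dots,s\}$ put $E^J=\bigcap_{k\in J}E^k$. The {\it dual complex} of $\pi$ has a simplex of dimension $|J|-1$ for each connected component of $E^J\cap\pi^{-1}(0)$, with faces given by inclusions. We {\it label} each vertex with the following integers: its index $k$, the codimension of the corresponding center, the multiplicity of the strict transform of $S$ along that center, and the orders of $f\circ\pi$ and of the Jacobian of $\pi$ along the corresponding component of $E^k$.

\begin{The}\label{family}
Let $F$ be an equisingular family over $T$, let $S_t=\{F(\cdot,\cdot,t)=0\}$, and let $L\subset T$ be compact and connected. The canonical resolution $\pi$ of $\{F=0\}$ along $\{0\}\times L$ has centers smooth over $T$, and its exceptional divisors have relative normal crossings. For every $t\in L$, its fiber over $t$ is the canonical resolution of $(S_t,0)$, with no blow-up omitted. The labeled dual complex of this resolution is independent of $t\in L$.
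\end{The}
\begin{proof}
By Remark \ref{start}, $\Delta=\{x_1\cdots x_dF=0\}$ is logarithmically quasi-ordinary over $T$ at each point of $\{0\}\times T$. For $t_0\in L$, we apply Theorem \ref{stage} with $K=\{(0,t_0)\}$ and $E=\emptyset$. By (R2) this gives the assertions on the centers, the divisors and the fibers, except that some center might miss the preimage of $(0,t_0)$. It remains to show that the labeled complex, formed with the indices of the blow-ups of $\pi$, is constant near $t_0$. Since $L$ is connected, this will also show that no center is missed.

By assertion 4 of Theorem \ref{stage}, we can apply that theorem again on the source of $\pi$, along $\pi^{-1}(0,t_0)$. We take the divisor formed by the $E^k$, and the union of the other components of $\pi^{-1}(\Delta)$. We obtain a composition of blow-ups $\sigma$ such that $\Delta'=(\pi\circ\sigma)^{-1}(\Delta)$ has relative simple normal crossings.

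The section $\{0\}\times T$ is the set $\{x_1=\cdots=x_d=F=0\}$. Hence each set
\[
Y_J=\sigma^{-1}\bigl(E^J\cap\pi^{-1}(\{0\}\times T)\bigr)
\]
is a union of intersections of components of $\Delta'$. It is proper over a neighborhood of $t_0$. Using a partition of unity, lift the real coordinate vector fields of $T$ to smooth vector fields tangent to all the components of $\Delta'$. Their flows trivialize all the $Y_J$ at once near $t_0$.

The map $\sigma$ is proper with connected fibers. So the connected components of the fiber of $Y_J$ over $t$ correspond to those of $E^J\cap\pi^{-1}(0,t)$, compatibly with inclusions. Thus the dual complex is constant near $t_0$. The labels are constant along each connected component of $E^k$, and they are preserved by restriction to the fibers, by assertions 2 and 3 of Theorem \ref{stage}.
\end{proof}

\begin{The}\label{main}
Let $(S,0)$ and $(S',0)$ be reduced quasi-ordinary hypersurface germs in $\C^{d+1}$, defined in some coordinates by polynomials with the same Eggers-Wall tree. Their canonical resolutions are two fibers of one sequence of blow-ups with centers smooth over a connected base, and with exceptional divisors having relative normal crossings. They have the same length and isomorphic labeled dual complexes. Each of their stages is locally a toric morphism.
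\end{The}
\begin{proof}
Apply Theorem \ref{family} to the family of Proposition \ref{connect}, with $L$ a path from $0$ to $1$. The last assertion follows from Theorem \ref{stage} with $T$ a point.
\end{proof}

\begin{Cor}
The conclusions of Theorem \ref{main} hold for two irreducible quasi-ordinary hypersurface germs with the same embedded topological type.
\end{Cor}
\begin{proof}
By \cite{Gau} and \cite{L1}, the two germs admit normalized parametrizations with the same characteristic exponents. The canonical resolution does not depend on the coordinates.
\end{proof}

Theorem \ref{family} also applies to a single quasi-ordinary hypersurface $S$ along its strata, which is the situation that motivates the problem in \cite{L2}. Let $p\in S$ be a point at which exactly the $x_i$ with $i\in J$ vanish, where $J\neq\emptyset$. The roots of the Weierstrass factor of $f$ at $p$ coincide on $\{x_i=0,\ i\in J\}$. After subtracting their common value from $y$, this factor is an equisingular family with the other $x_j$ as parameters. So the canonical resolution of $S$ induces, near $p$, the canonical resolutions of all the corresponding transversal sections.

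\subsection{The case of weighted blow-ups}

We recall the algorithm of \cite{ATW} and \cite{Mc}, which also applies to analytic germs. A {\it weighted center} $(y_1^{a_1},\dots,y_k^{a_k})$ at $p$ is the monomial valuation $\omega$ with $\omega(y_i)=1/a_i$. Here the $y_i$ are part of a coordinate system, and $0<a_1\leq\dots\leq a_k$ are rational. The center is {\it admissible} for $I$ if $\omega(I)\geq1$. There is a unique admissible center whose {\it invariant} $(a_1,\dots,a_k)$ is lexicographically maximal, a truncated sequence being counted as larger. It satisfies $a_1=\ord_pI$ and commutes with submersions. The algorithm performs the stack-theoretic weighted blow-up of this center along the locus where the invariant is largest, and continues with the strict transform until it is smooth.

\begin{The}\label{weighted}
With the hypotheses of Theorem \ref{family}, the centers of the weighted resolution of $\{F=0\}$ have supports smooth over $T$, and they induce the weighted resolution of $(S_t,0)$ for every $t\in L$. In particular, the sequence of invariants of the centers of the weighted resolution of a reduced quasi-ordinary hypersurface germ depends only on its Eggers-Wall tree.
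\end{The}
\begin{proof}
We work in \'etale charts. We show by induction that the total transform of $\Delta=\{x_1\cdots x_dF=0\}$ is logarithmically quasi-ordinary over $T$ at every point $p$ above $\{0\}\times L$. Let $f$ define the strict transform at $p$, and let $m\geq1$ be its order. By Propositions \ref{normal} and \ref{equiv}, there is a frame $u$ with $(f)\sim_mI_f$, both on the total space and on the fiber.

If a center has $a_1=m$, a derivation lowers $\omega$ by at most $1/m$. Such a center is therefore admissible for $I$ if and only if $\omega({\cal C}(I,m))\geq(m-1)!$. So $(f)$ and $I_f$ have the same maximal center. This center comes from the space of $u$, and by uniqueness it is invariant under $(S^1)^n$. Its valuation ideals are then monomial, so it is monomial in $u$.

The same center is obtained on the fiber. By maximality $\omega(f)=1$ in both cases, so the strict transform commutes with restriction to the fiber. The charts of the weighted blow-up are monomial maps, and Proposition \ref{monomial} gives the induction step.

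Finally, the support of a center through $p$ contains $\{u=0\}$. This set is smooth over $T$. It lies above $\{0\}\times T$, because it is contained in every component of an adapted divisor. Hence the set of $t\in L$ such that a given center meets the preimage of $(0,t)$ is open. It is closed by properness, so it is all of $L$. The last assertion follows from Proposition \ref{connect}.
\end{proof}

\subsection{Examples}

We illustrate case (B) of Proposition \ref{normal} with the surface $(y^2-x_1^3)^2-x_1^4x_2y^2=0$ studied in \cite{GP}. In the toric chart $y=x_1v$, the exceptional divisor is $E=\{x_1=0\}$ and the strict transform is defined by
\[
f=(v^2-x_1)^2-x_1^2x_2v^2.
\]
This germ is special for the frame $(x_1,v,x_2)$. Its roots in $x_1$ are $v^2(1\pm vx_2^{1/2})/(1-v^2x_2)$. Put $u_1=(1-v^2x_2)x_1-v^2$. Then $f$ is a unit times $u_1^2-v^6x_2$, so $I_f=(u_1^2,v^6x_2)$, while $E=\{u_1+v^2=0\}$. The divisor $E$ is tangent to the hypersurface of maximal contact $\{u_1=0\}$. Only a two-dimensional subtorus of $(\C^*)^3$ preserves $E$, but it has a dense orbit on that hypersurface.

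Two natural extensions of Theorem \ref{family} are false. The first is to higher codimension. The curves $(\tau^4,\ \tau^6+t\tau^7,\ 2\tau^{13}+t\tau^{14})$ in $\C^3$ describe the specialization of a plane branch to its monomial curve, which is the kind of family used in the second construction of \cite{GP}. They all have semigroup $\langle4,6,13\rangle$. Their multiplicity sequence is $4,2,2,1$ for $t\neq0$ and $4,2,2,2,2,1$ for $t=0$.

The second is to arbitrary Zariski equisingular families of hypersurfaces. Luengo showed that the family $z^7+y^7+ty^5x^3+x^{10}=0$ is Zariski equisingular, but is not simultaneously resolved by the equimultiple blow-ups of Hironaka's process (see \cite{Lu} and the discussion in \cite{P}).

\end{document}
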